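\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\nf}{{\rm nf}}
\newcommand{\eHK}{e_{HK}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\ord}{{\rm ord}\,}
\numberwithin{equation}{section}

\begin{document}
\title[General complete intersections and reduction mod $p$]
{Hilbert-Kunz multiplicity, $F$-signature and reduction mod $p$
of general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
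\maketitle

This paper concerns the way in which the Hilbert-Kunz multiplicity
$\eHK$ and the $F$-signature $s$ of a complete intersection depend on
the characteristic.

Let $R$ be a ring of characteristic $0$, with reductions $R_p$. Do
$\eHK(R_p)$ and $s(R_p)$ converge as $p\to\infty$, and if so, to what?
Trivedi \cite{T} proved that $\eHK(R_p)$ converges when $R$ is a
standard graded domain of dimension two. In higher dimension the limits
are known for special families. These include diagonal hypersurfaces
(\cite{GM}, \cite{CSTZ}), the simple singularities \cite{CR} and, for
the $F$-signature, Grassmannians of two-planes \cite{Ly}. The
$F$-signatures of the reductions of a klt singularity are bounded away
from zero (\cite{AA}, see also \cite{LP}). But the existence of the
limits is open even for hypersurfaces.

We do not settle the question for every ring. We settle it for the
$F$-signature of a \emph{general} complete intersection, of any
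dimension, codimension and multidegree, and for the Hilbert-Kunz
multiplicity of a general intersection of two quadrics of any dimension.

Fix integers $n>c\geq 1$ and $2\leq d_1\leq\cdots\leq d_c$, and put
$$D=n-c,\qquad e=d_1\cdots d_c,\qquad r=n-(d_1+\cdots+d_c).$$
Let $H(t)=(1-t)^{-n}\prod_j(1-t^{d_j})$ be the Hilbert series of a
complete intersection of these degrees in $n$ variables. Writing
$x_+=\max(x,0)$, define
\begin{equation}\label{psi}
\Psi(x)=\frac{e}{D!}\sum_{i\geq 0}\gamma_i\,(x-i)_+^D,
\qquad\mbox{where}\quad \frac{1}{H(t)}=\sum_{i\geq0}\gamma_it^i.
\end{equation}
We prove (Theorem~\ref{tA}) that a general such complete intersection
$R$ in characteristic $p$ satisfies
$$s(R)=2\Psi(r/2)+O(1/p).$$
This remains true if arbitrary terms of higher order are added to the
equations. Moreover, up to $O(1/p)$, no complete intersection
singularity whose equations have orders at least $d_1,\ldots,d_c$ has a
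larger $F$-signature.

For two general quadrics we prove (Theorem~\ref{tB}) that
$\eHK(R)=\eta_n+O(1/p)$, where
\begin{equation}\label{eta}
\eta_n=\Psi\Big(\frac n2-1\Big)+\Psi\Big(\frac n2-3\Big)
+\sum_{j\geq1,\ j\ {\rm odd}}\frac1j
\left(\Phi\Big(\frac{n-j}2\Big)-\Phi\Big(\frac n2-j\Big)\right)
\end{equation}
and $\Phi(x)=\frac{4}{(n-2)!}\sum_i(-1)^i\binom ni(x-i)_+^{n-2}$. In
particular the corresponding limits exist, and are rational, for a very
general complete intersection over $\C$ (Corollary~\ref{cC}).

The method is as follows. The equations $f_1,\ldots,f_c$ make
$$M=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$$
a module over $\Lambda=k[T_1,\ldots,T_c]/(T_1^p,\ldots,T_c^p)$. Up to
$O(1/p)$, the $F$-signature is $p^{-D}$ times the free rank of this
module, and $\eHK$ is $p^{-D}$ times its number of generators. For
diagonal equations $M$ is a tensor product. When $c=1$, the calculus of
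Han and Monsky \cite{HM} decomposes it, and this is the source of the
results on diagonal hypersurfaces quoted above. When $c\geq2$ and $p>2$
the algebra $\Lambda$ is wild, so we cannot expect such a calculus.

Instead we degenerate $M$, one variable at a time, to a direct sum of a
free module and of monomial modules which all sit in the middle of the
range of degrees (Lemma~\ref{key}). This shows that a general $M$ is
free up to an explicit degree (Proposition~\ref{free}), and duality then
determines its free rank. For two quadrics we also count the generators
of the non-free part. They are given by Verlinde numbers
(Proposition~\ref{verl}). In characteristic $0$ the link between such
modules and Verlinde numbers is due to Sturmfels and Xu \cite{SX}, and
our lower bound uses the determinants of Castravet and Tevelev
\cite{CT}.

\section{The non-free part of a general tensor product}

Let $k$ be an algebraically closed field of characteristic $p$. In this
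section we allow any degrees $1\leq d_1\leq\cdots\leq d_c$, and we put
$|d|=\sum d_j$.

\begin{notation}\label{n1}
Grade $\Lambda$ by $\deg T_j=d_j$. Let $\rr=(T_1,\ldots,T_c)$, and let
$\nu=(T_1\cdots T_c)^{p-1}$ be the generator of the socle. A
\emph{module} is a finite dimensional graded $\Lambda$-module. Since
$\Lambda$ is self-injective, every module decomposes as
$$V=V^{\fr}\oplus V^{\nf},\qquad V^{\fr}\ \mbox{free},\quad
\nu V^{\nf}=0.$$
The summands are unique up to isomorphism, and the rank of $V^{\fr}$ is
$\dim\nu V$. Tensor products are over $k$, and $T_j$ acts on a tensor
product of modules as $T_j\otimes1+1\otimes T_j$.

For $1\leq b\leq p$ and $\lambda\in k^c$, let $X_b(\lambda)$ be the
module $k[x]/(x^b)$, with $\deg x=1$, on which $T_j$ acts as
$\lambda_jx^{d_j}$.
\end{notation}

\begin{remark}\label{tensor}
Write $\Lambda=\Lambda'\otimes\Lambda''$ by dividing the $T_j$ into two
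sets. If $W$ is a $\Lambda''$-module and $X$ is a $\Lambda$-module, then
$$(\Lambda'\otimes W)\otimes X\cong\Lambda'\otimes(W\otimes X),$$
where on the right $\Lambda'$ acts only on the first factor. Indeed
$g\otimes w\otimes x\mapsto g\cdot(1\otimes w\otimes x)$ is a
$\Lambda$-linear map from right to left, and it is unitriangular for the
filtration by degree in $X$. In particular the tensor product of a free
module with any module is free.
\end{remark}

\begin{defn}
The \emph{centre} of a nonzero finite dimensional graded vector space is
the average of its lowest and highest degrees. If $T$ is a homogeneous
operator of positive degree on it, with $T^p=0$, then the space is a
direct sum of graded Jordan blocks $J_a\cong k[T]/(T^a)$. We call these
\emph{$T$-strings}. A string is \emph{short} if its length $a$ is less
than $p$.
\end{defn}

We recall the Clebsch-Gordan rule in characteristic $p$.

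\begin{lemma}\label{CG}
Let $1\leq a,b\leq p$ and $f=\max(0,a+b-p)$. Under $T=y+z$, the standard
graded ring $k[y,z]/(y^a,z^b)$ is a sum of $f$ strings of length $p$,
which begin in degrees $0,\ldots,f-1$, and of short strings, all of
which have centre $(a+b-2)/2$.
\end{lemma}

\begin{proof}
It is classical (see \cite[\S2]{HM}) that there are $f$ strings of
length $p$, and that the others have lengths $a+b-1-2i$ for
$f\leq i<\min(a,b)$. The quotient by $T$ is $k[y]/(y^{\min(a,b)})$, so
one string begins in each degree $i<\min(a,b)$. Dually, one string ends
in each degree $a+b-2-i$. The ideal $(T^{p-1})$ is cyclic over $k[y]$.
Hence the strings of length $p$ use the $f$ lowest beginnings and the
$f$ highest ends. The positions of the others are now forced by their
lengths, starting with the longest.
\end{proof}

\begin{defn}
For $1\leq i\leq c$ and $1\leq a<p$, let
$$W_{i,a}=\Lambda/(T_i^a,T_{i+1},\ldots,T_c).$$
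A module is \emph{$(m,\delta)$-standard} if it is a direct sum of a free
module and of shifts of modules $W_{i,a}$ whose centres lie in
$[m-\delta,m+\delta]$.
\end{defn}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $V$ be $(m,\delta)$-standard, let $1\leq b\leq p$, and put
$\lambda(t)=(t^{2d_1},t^{4d_2},\ldots,t^{2cd_c})$. There is a family of
module structures $V_t$ on a fixed graded vector space, depending
polynomially on $t\in k$, such that
\begin{enumerate}
\item $V_t\cong V\otimes X_b(\lambda(t))$ for $t\neq0$, and
\item $V_0$ is $\big(m+\frac{b-1}2,\ \delta+\frac{d_c-1}2\big)$-standard.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat the summands of $V$ separately. For a free summand we take
a constant family, by Remark~\ref{tensor}. So let $V$ be a shift of
$W_{i,a}=\Lambda'\otimes J_a$, where $\Lambda'$ is generated by
$T_1,\ldots,T_{i-1}$. Put $d=d_i$. We apply Remark~\ref{tensor} and
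rescale $x$ by $t^{2i}$. For $t\neq 0$ this gives, up to the shift,
$$V\otimes X_b(\lambda(t))\cong\Lambda'\otimes Y,\qquad
Y=k[z,x]/(z^a,x^b),\quad\deg z=d,$$
where
$$T_i=z+x^d\qquad\mbox{and}\qquad
T_j=\big(t^{2(j-i)}x\big)^{d_j}\quad\mbox{for }j>i.$$
The operator $T=T_i$ does not depend on $t$. Fix a decomposition of $Y$
into $T$-strings, and let $m_Y$ be the centre of $Y$. The $x^d$-strings
of $k[x]/(x^b)$ have centres within $(d-1)/2$ of $(b-1)/2$. Therefore,
by Lemma~\ref{CG},
\begin{equation}\label{short}
\mbox{the short $T$-strings have centres within }\frac{d-1}{2}
\mbox{ of }m_Y.
\end{equation}

\noindent{\bf Claim}. Suppose that multiplication by $x$ has a nonzero
component from a string of length $a_1$ and centre $m_1$ to a string of
length $a_2$ and centre $m_2$. Then $m_2-m_1\leq1$. Equality holds if
and only if $a_1=a_2$ and the component takes a generator to a
generator.

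\noindent{\underline{Proof of the claim}}. The component commutes with
$T$. So it takes the first generator to a multiple of $T^h$ times the
second, where $h\geq\max(0,a_2-a_1)$. Comparing degrees, we get
$$m_2-m_1=1-d\Big(h-\frac{a_2-a_1}{2}\Big).$$
The expression in brackets is nonnegative, and it is zero exactly when
$h=0$ and $a_1=a_2$. This proves the claim.

\vspace{5pt}

Let $g_t$ be the automorphism of $Y$ which multiplies each string of
centre $m'$ by $t^{-2m'}$. It preserves degrees and commutes with $T$.
By the claim, $\xi_t=t^2g_txg_t^{-1}$ is a polynomial in $t$. Define
$V_t$ to be $\Lambda'\otimes Y$ with the operators
$$T_i=T,\qquad T_j=\big(t^{2(j-i-1)}\xi_t\big)^{d_j}\quad(j>i).$$
Then (1) holds, and so the relations of $\Lambda$ also hold at $t=0$. On
$V_0$ we have $T_{i+1}=\xi_0^{d_{i+1}}$, and $T_j=0$ for $j>i+1$. By the
claim again,
$$Y=\bigoplus_{a'=1}^pJ_{a'}\otimes Z_{a'},$$
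where $\xi_0$ acts only on the multiplicity spaces $Z_{a'}$. We grade
$Z_{a'}$ by the centres of the strings. Then $\xi_0$ has degree one.

Let $a'<p$. By (\ref{short}) we have $\xi_0^d=0$ on $Z_{a'}$. Since
$d_j\geq d$ for $j>i$, all the $T_j$ with $j>i$ vanish on
$\Lambda'\otimes J_{a'}\otimes Z_{a'}$. This module is therefore a sum
of shifts of $W_{i,a'}$, and their centres are as required by
(\ref{short}).

Let $a'=p$. If $i=c$, then $\Lambda'\otimes J_p\otimes Z_p$ is free. So
assume $i<c$ and $Z_p\neq0$. The pair $(Z_p,\xi_0)$ is isomorphic to
$(T^{p-1}Y,x)$, with degrees lowered by $(p-1)d/2$. The ring $Y$ is
generated by $T$ and $x$. Hence the ideal $T^{p-1}Y$ is a single
$x$-string, which begins in degree $(p-1)d$. Being a nonzero ideal, it
contains the socle of $Y$, so it ends in degree $(a-1)d+b-1$. Thus $Z_p$
is a single $\xi_0$-string, of centre $m_Y$ and of length $b-(p-a)d<p$.
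Under $\xi_0^{d_{i+1}}$ it splits into short strings whose centres are
within $(d_{i+1}-1)/2$ of $m_Y$. Therefore
$\Lambda'\otimes J_p\otimes Z_p$ is a sum of shifts of modules
$W_{i+1,a''}$ with the required centres. This completes the proof.
\end{proof}

\begin{proposition}\label{free}
Let $M=X_{b_1}(\lambda^1)\otimes\cdots\otimes X_{b_n}(\lambda^n)$, where
$1\leq b_l\leq p$. Put
$$m=\sum_l\frac{b_l-1}2,\qquad\delta=\frac{n(d_c-1)}2,\qquad
\theta=m-\delta-\frac{(p-1)|d|-1}{2}.$$
The following hold for all $(\lambda^1,\ldots,\lambda^n)$ in a nonempty
open subset of $k^{cn}$ defined over $\F_p$.
\begin{enumerate}
\item $M^{\nf}$ vanishes in degrees less than $\theta$.
\item If $c=2$ and $d_1=d_2=1$, then $\Tor_1^\Lambda(M,k)$ vanishes in
degrees at most $m+1-p/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any module $V$ we have $\ker(\nu)/\rr V\cong V^{\nf}/\rr V^{\nf}$.
So (1) and (2) both assert that $M\otimes_\Lambda C$ is exact at a given
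place and in given degrees, for a fixed complex $C$ of free modules
defined over $\F_p$. Hence they are open conditions on the module
structure, and it is enough to find one $M$ which satisfies them.

Every $(m,\delta)$-standard module satisfies them. For (1), the highest
and lowest degrees of $W_{i,a}$ differ by at most $(p-1)|d|-1$. In (2)
we have $\delta=0$. If $W_{1,a}$ has centre $m$, its relations have
degrees $m+(3-a)/2$ and $m+(a+1)/2$. If $W_{2,a}$ has centre $m$, its
relation has degree $m+(a+2-p)/2$. All of these exceed $m+1-p/2$.

Let $V^0=k=W_{1,1}$, which is $(0,0)$-standard. Let $V^l$ be the module
$V_0$ obtained by applying Lemma~\ref{key} to $V^{l-1}$ and $b_l$. Then
$V^n$ is $(m,\delta)$-standard, so it satisfies (1) and (2). Suppose
that $V^l\otimes B$ satisfies them, where
$B=\bigotimes_{i>l}X_{b_i}(\lambda^i)$. By Lemma~\ref{key} and openness,
so does $V^{l-1}\otimes X_{b_l}(\lambda(t))\otimes B$ for some $t\neq0$.
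The proposition follows by descending induction on $l$.
\end{proof}

\section{The generators for two general linear forms}

In this section $c=2$ and $d_1=d_2=1$. We write $T,U$ for $T_1,T_2$, and
we assume that $k$ has infinite transcendence degree over $\F_p$.

\begin{notation}
For $\beta=(\beta_1,\ldots,\beta_n)$ with $0\leq\beta_l\leq p-2$, let
$$M=M(\beta)=k[u_1,\ldots,u_n]/(u_1^{\beta_1+1},\ldots,u_n^{\beta_n+1}).$$
Here $T=\sum\mu_lu_l$ and $U=\sum\lambda_lu_l$, and the $2n$
coefficients are algebraically independent over $\F_p$. Put
$N=M^{\nf}$. An element of degree $j$ is said to have \emph{weight}
$2j-\sum\beta_l$. In this section subscripts on modules denote weights.
\end{notation}

By Proposition~\ref{free},
\begin{equation}\label{wa}
N_\alpha=0\ \mbox{ for }\alpha<3-2p,\qquad
\Tor_1^\Lambda(M,k)_\alpha=0\ \mbox{ for }\alpha\leq2-p.
\end{equation}
By repeated use of Lemma~\ref{CG}, a short $T$-string of length $h+1$ in
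$M$ has weights $-h,2-h,\ldots,h$. It follows that, for $i\geq0$,
\begin{equation}\label{wb}
M_\alpha\cap\ker T\cap T^iM\subseteq T^{p-1}M\qquad\mbox{if }i>\alpha.
\end{equation}

\begin{lemma}\label{inj}
Let $\alpha\leq\kappa\leq p-2$. If $w\in N_\alpha\cap T^{p-1}M$ and
$U^{\kappa-\alpha+1}w=0$, then $w=0$.
\end{lemma}

\begin{proof}
Write $w=T^{p-1}v$ with $v\in N_{\alpha+2-2p}$. If $\alpha\leq0$, then
$v=0$ by (\ref{wa}). Otherwise put $b=p-(\kappa-\alpha+1)$, and consider
$M\otimes k[u]/(u^b)$ with the operators $T$ and $U+u$. After a generic
linear change of these two operators, which is an automorphism of
$\Lambda$, their coefficients become algebraically independent. So
(\ref{wa}) holds for this module as well.

In it $v\otimes1$ has weight
$$\alpha+2-2p-(b-1)=\kappa+4-3p<3-2p,$$
so $v\otimes1$ lies in the free part. Also $(U+u)^{p-1}(w\otimes1)=0$,
because $U^{p-b}w=0$ and $u^b=0$. Thus $\nu$ kills $v\otimes1$, and
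therefore $v\otimes1$ lies in the sum of the images of $T$ and $U+u$.
Projecting to $N\otimes k[u]/(u^b)$ and putting $u=-U$, we get
$v\in TN+U^bN$. But $N_{\alpha+2-2p-2b}=0$ by (\ref{wa}). Hence
$v\in TN$, and $w=0$.
\end{proof}

\begin{defn}
Let $0\leq\alpha\leq\kappa\leq p-2$ and $s=\kappa-\alpha+1$. Put
$$K_\kappa(\beta;\alpha)=
\frac{\{w\in M_\alpha\mid Tw=U^sw=0\}}{(T^{p-1}U^{p-s}M)_\alpha}.$$
A \emph{path of level $\kappa$} is a sequence of integers
$h_0=0,h_1,\ldots,h_n$ such that $h_l-h_{l-1}\equiv\beta_l\pmod2$ and
$$|h_l-h_{l-1}|\leq\beta_l\leq
\min(h_{l-1}+h_l,\ 2\kappa-h_{l-1}-h_l)\qquad(1\leq l\leq n).$$
The \emph{Verlinde number} $v_\kappa(\beta;\alpha)$ is the number of
such paths with $h_n=\alpha$.
\end{defn}

\begin{remark}\label{KN}
Free summands contribute nothing to $K_\kappa(\beta;\alpha)$. On $N$ the
denominator vanishes by (\ref{wa}), since it comes from the weight
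$2\kappa-\alpha+4-4p\leq-2p$. Hence
$$K_\kappa(\beta;\alpha)\cong\{w\in N_\alpha\mid Tw=U^sw=0\}.$$
In particular $K_\alpha(\beta;\alpha)$ is the socle of $N$ in weight
$\alpha$. By (\ref{wb}) and Lemma~\ref{inj}, the socle of $N$ vanishes
in negative weights.
\end{remark}

\begin{proposition}\label{verl}
We have $\dim K_\kappa(\beta;\alpha)\leq v_\kappa(\beta;\alpha)$, and
equality holds if $\kappa=\alpha$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear. Otherwise let
$\beta'=(\beta_1,\ldots,\beta_{n-1})$ and $b=\beta_n+1$, and let
$M',N',T',U'$ be the objects attached to $\beta'$. After rescaling
$u=u_n$ we have
$$M=M'\otimes k[u]/(u^b),\qquad T=T'+u,\qquad U=U'+\tau u.$$
Here $\tau$ is transcendental over an algebraically closed field over
which $M'$ and $N'$ are defined. The kernel of $T$ consists of the
elements
\begin{equation}\label{w0}
w=\sum_{i=0}^{b-1}(-T')^iw_0\otimes u^{b-1-i},\qquad T'^{\,b}w_0=0.
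\end{equation}
Under the bijection $w\mapsto w_0$ the weight drops by $\beta_n$, the
operator $U$ becomes $U'-\tau T'$, and the subspace $T^{p-1}M$ becomes
$T'^{\,p-b}M'$.

\vspace{5pt}

\noindent{\underline{The upper bound}}. We use induction on $n$. By
Remark~\ref{tensor} we may discard the free part of $M'$. Thus
$K_\kappa(\beta;\alpha)$ is the part of weight $\alpha-\beta_n$ of
\begin{equation}\label{quot}
\frac{\{w_0\in N'\mid T'^{\,b}w_0=(U'-\tau T')^sw_0=0\}}
{T'^{\,p-b}(U'-\tau T')^{p-s}N'}.
\end{equation}
Put $f=\max(0,b+s-p)$ and $I=(T^b,(U-T)^s)\subset k[T,U]$. The
\emph{initial term} of a form will mean its term of highest degree in
$T$.

\vspace{5pt}

\noindent{\bf Claim}. The following monomials are initial terms of forms
in $I$:
\begin{equation}\label{mon}
T^{\min(b,s)}\qquad\mbox{and}\qquad
T^iU^{b+s-1-2i}\quad\big(f\leq i<\min(b,s)\big).
\end{equation}

\noindent{\underline{Proof of the claim}}. The first is clear. For the
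others, apply Lemma~\ref{CG} to $k[T,U]/I$ and $U=T+(U-T)$. Every
$U$-string which meets the degree $b+s-1-i$ begins in a degree less than
$i$. For the strings of length $p$ this is because $f\leq i$, and for
the short strings it is by symmetry. Therefore
$T^iU^{b+s-1-2i}\in I+(U^{b+s-2i})$. This proves the claim.

\vspace{5pt}

Choose these forms over $\F_p$. Substituting $(\tau T',U')$ for $(T,U)$
in them, and dividing by powers of $\tau$, we get operators which kill
the numerator of (\ref{quot}). They are polynomials in $\tau^{-1}$, and
their constant terms are the monomials (\ref{mon}). Let
$E\subseteq N'_{\alpha-\beta_n}$ be the common kernel of these
monomials. Ranks can only drop when $\tau^{-1}$ is specialized to $0$.
Applying this to the numerator and to the denominator of (\ref{quot}),
we get
\begin{equation}\label{spec}
\dim K_\kappa(\beta;\alpha)\leq
\dim E-\dim(T'^{\,p-f}N')_{\alpha-\beta_n}.
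\end{equation}

Put $E_i=E\cap\ker T'^{\,i}$. If $f>0$, then
$f=\beta_n-\alpha+\kappa+2-p\leq\beta_n-\alpha$. So $T'^{\,f}$ is
injective on the part of weight $\alpha-\beta_n$ of every short string.
Hence $E_f\subseteq T'^{\,p-f}N'$, and this is trivially true for $f=0$.
So the right side of (\ref{spec}) is at most the sum of
$\dim E_{i+1}/E_i$ over $f\leq i<\min(b,s)$.

Fix such an $i$ and put $\alpha'=\alpha-\beta_n+2i$. Then
$b+s-1-2i=\kappa-\alpha'+1$, which is positive. So $T'^{\,i}$ embeds
$E_{i+1}/E_i$ in
$$\{w'\in N'_{\alpha'}\cap T'^{\,i}N'\mid
T'w'=U'^{\,\kappa-\alpha'+1}w'=0\}.$$
If $i>\alpha'$ this space is zero, by (\ref{wb}) and Lemma~\ref{inj}.
If $i\leq\alpha'$ its dimension is at most $v_\kappa(\beta';\alpha')$,
by Remark~\ref{KN} and induction. Finally, the inequalities
$$0\leq i\leq\min(\beta_n,\ \kappa-\alpha,\ \alpha')$$
say exactly that $(\alpha',\alpha)$ is allowed as the last step of a
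path of level $\kappa$. Summing over $i$ gives the upper bound.

\vspace{5pt}

\noindent{\underline{The lower bound}}. Let $\kappa=\alpha$. Rescale the
variables so that all $\mu_l=1$. Since $\beta_l<p$, we may identify $M$
with the space of polynomials in $y_1,\ldots,y_n$ of degree at most
$\beta_l$ in $y_l$, with $u_l$ acting as $\partial/\partial y_l$. A form
of degree $j$ then has weight $\sum\beta_l-2j$. We order monomials
lexicographically, with $y_n>\cdots>y_1$ and
$\lambda_n>\cdots>\lambda_1$.

For a set $L=\{l_1<\cdots<l_{2j+1}\}$, let $\Delta_L$ be the determinant
with rows
$$(1,\lambda_l,\ldots,\lambda_l^j,\
y_l,\lambda_ly_l,\ldots,\lambda_l^{j-1}y_l),\qquad l\in L.$$
It has degree $j$ in $y$, and degree at most one in each $y_l$. The
derivations $T$ and $U$ kill it, because they take each column either to
zero or to another column. As a polynomial in $\lambda$ it has leading
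coefficient $\pm\prod_{i=1}^j(y_{l_{2i}}-y_{l_{2i-1}})$.

Let $h$ be a path of level $\alpha$ with $h_n=\alpha$, and put
$\epsilon_l=(\beta_l+h_{l-1}-h_l)/2$. Take $\alpha$ switches, all of
them off. At step $l$, turn off $\epsilon_l$ of the $h_{l-1}$ switches
which are on, and turn on $\beta_l-\epsilon_l$ of the $\alpha-h_{l-1}$
others. The inequalities defining a path make this possible. At the end
all switches are on. So the sets $L_1,\ldots,L_\alpha$ of steps at which
the various switches were moved have odd size, and each $l$ lies in
$\beta_l$ of them. Hence
$$\Delta_h=\Delta_{L_1}\cdots\Delta_{L_\alpha}$$
lies in $M_\alpha$ and is killed by $T$ and $U$. Its leading coefficient
with respect to $\lambda$ is a polynomial $g_h\in\F_p[y]$ with leading
monomial $\prod_ly_l^{\epsilon_l}$. This monomial determines $h$.

\vspace{5pt}

\noindent{\bf Claim}. For any path $h$ of level at most $p-2$, no form
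in $T^{p-1}M$ has leading monomial $\prod_ly_l^{\epsilon_l}$.

\noindent{\underline{Proof of the claim}}. This is clear for $n=0$.
Suppose that $w$ is such a form, and let $w'$ be its coefficient of
$y_n^{\epsilon_n}$. In (\ref{w0}) the element $u^{b-1-i}$ corresponds to
a nonzero multiple of $y_n^i$, and $w_0\in T'^{\,p-b}M'$. Therefore $w'$
has weight $h_{n-1}$, is killed by $T'$, and lies in
$T'^{\,p-b+\epsilon_n}M'$. Since $\beta_n+h_{n-1}+h_n\leq2p-4$, we have
$p-b+\epsilon_n>h_{n-1}$. So $w'\in T'^{\,p-1}M'$ by (\ref{wb}), which
contradicts the claim for $n-1$. This proves the claim.

\vspace{5pt}

Thus the $g_h$ are linearly independent modulo $T^{p-1}M$. This subspace
is defined over $\F_p$, and the $\lambda_l$ are algebraically
independent. Hence the $\Delta_h$ are also independent modulo
$T^{p-1}M$. They give $v_\alpha(\beta;\alpha)$ independent elements of
$K_\alpha(\beta;\alpha)$, and the proof is complete.
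\end{proof}

\begin{cor}\label{gens}
Let $\chi_\beta(\alpha)$ be the coefficient, in the degree of weight
$\alpha$, of the Hilbert series of $M$ divided by that of $\Lambda$.
Then
$$\dim M/\rr M=\sum_{\alpha\leq2-p}\chi_\beta(\alpha)
+\sum_{\alpha<2-3p}\chi_\beta(\alpha)
+\sum_{\alpha=0}^{p-3}v_\alpha(\beta;\alpha).$$
\end{cor}

\begin{proof}
By (\ref{wa}), $M$ agrees with its minimal free cover in weights at most
$2-p$. So the first sum counts the generators in these weights. Since
$M$ is a Gorenstein ring, the remaining generators are dual to the socle
of the $\Lambda$-module $M$ in weights less than $p-2$. The part of this
socle which lies in $N$ gives the third sum, by Remark~\ref{KN} and
Proposition~\ref{verl}. The part which lies in $M^{\fr}$ corresponds to
the generators of $M^{\fr}$ of weight less than $p-2-4(p-1)=2-3p$. In
these weights $M=M^{\fr}$, so they give the second sum.
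\end{proof}

\section{Applications}

We return to the notation of the introduction, so that $d_1\geq2$. The
constants implied by $O(\ )$ depend only on $n$ and the $d_j$.

Let $S=k[[x_1,\ldots,x_n]]$, with maximal ideal $\m$, and let
$R=S/(f_1,\ldots,f_c)$ be a complete intersection. For a power $q$ of
$p$, let $a_q(R)$ be the free rank of the corresponding Frobenius
pushforward of $R$. Then $s(R)=\lim a_q(R)/q^D$ (see \cite{Tu}). We use
two standard formulas. The first is a form of Fedder's lemma
(\cite{F}, \cite{EY}):
\begin{equation}\label{fedder}
a_q(R)=\mbox{the rank of $(f_1\cdots f_c)^{q-1}$ on }S/\m^{[q]}.
\end{equation}
The second holds for any parameter ideal $J$, because $R$ is Gorenstein
\cite{HL}:
\begin{equation}\label{hl}
a_q(R)=\ell(R/J^{[q]})-\ell\big(R/(J:\m)^{[q]}\big).
\end{equation}

The following lemma reduces everything to $q=p$. It is Tucker's uniform
estimate \cite{Tu}, with a constant which does not depend on $p$.

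\begin{lemma}\label{unif}
Let $p>e$. Suppose that the initial forms of the $f_j$ have degrees
$d_j$ and define a reduced complete intersection $G$. Let
$z_1,\ldots,z_D$ be a linear system of parameters of $G$. Then every
proper ideal $I\supseteq(z)$ of $R$ satisfies
$$\left|\eHK(R,I)-\frac{\ell(R/I^{[p]})}{p^D}\right|\leq
\frac{2e^2|d|}{p}.$$
In particular $s(R)=a_p(R)/p^D+O(1/p)$.
\end{lemma}

\begin{proof}
The ring $G$ is free over $k[z]$, with a basis of $e$ forms of degree at
most $|d|$. Their lifts are a basis of $R$ over $A=k[[z]]$. The
discriminant of $G$ is nonzero, since $G$ is reduced and $p>e$. It is
therefore the initial form of the discriminant $\Delta\in A$ of $R$, and
so $\ord\Delta\leq2e|d|$.

By \cite[Lemmas 6.4 and 6.5]{HH}, we have
$$\Delta R^{1/q}\subseteq R[A^{1/q}]\cong R\otimes_AA^{1/q}\cong R^{q^D}.$$
So there are $R$-linear maps in both directions between $R^{1/q}$ and
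$R^{q^D}$ whose cokernels are killed by $\Delta$. Both modules are free
of rank $eq^D$ over $A$. Tensoring the maps with $R/I^{[p]}$, we get
$$\big|\ell(R/I^{[pq]})-q^D\ell(R/I^{[p]})\big|\leq
eq^D\,\ell\big(A/(\Delta,z_1^p,\ldots,z_D^p)\big).$$
After a general linear change of the $z_i$, the ring
$A/(\Delta,z_2,\ldots,z_D)$ has length $\ord\Delta$. Hence the last
length is at most $p^{D-1}\ord\Delta$. Now divide by $(pq)^D$ and let
$q\to\infty$. The final assertion follows from (\ref{hl}) with $J=(z)$.
\end{proof}

\begin{notation}
Define integers $\chi_j$ by
$$\sum_j\chi_jt^j=\left(\frac{1-t^p}{1-t}\right)^n
\prod_{j=1}^c\frac{1-t^{d_j}}{1-t^{pd_j}}=\frac{H(t)}{H(t^p)}.$$
This is the Hilbert series of $S/\m^{[p]}$ divided by that of $\Lambda$.
For fixed $x$, the sum of the coefficients of $H(t)$ up to degree
$xp+O(1)$ is $e\,x_+^Dp^D/D!+O(p^{D-1})$. Therefore, by (\ref{psi}),
\begin{equation}\label{chi}
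\sum_{j\leq xp+O(1)}\chi_j=\Psi(x)\,p^D+O(p^{D-1}).
\end{equation}
\end{notation}

\begin{thm}\label{tA}
There is a constant $C$, depending only on $n,d_1,\ldots,d_c$, with the
following property. For every prime $p$ there is a nonempty open subset
$\Omega_p$, defined over $\F_p$, of the space of $c$-tuples of forms of
degrees $d_1,\ldots,d_c$, such that for every algebraically closed field
$k$ of characteristic $p$ and every complete intersection
$R=k[[x_1,\ldots,x_n]]/(f_1,\ldots,f_c)$ with $\ord f_j\geq d_j$,
\begin{enumerate}
\item $|s(R)-2\Psi(r/2)|\leq C/p$, if the parts of degree $d_j$ of the
$f_j$ form a point of $\Omega_p$, and
\item $s(R)\leq2\Psi(r/2)+C/p$ in all cases.
\end{enumerate}
\end{thm}

\begin{proof}
By enlarging $C$ we may assume that $p>e$. Let $m,\delta,\theta$ be as
in Proposition~\ref{free}, with all $b_l=p$. Put $j_0=(p-1)r/2$. Then
$$m=n(p-1)/2,\qquad\theta=j_0-\delta+1/2.$$
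A tuple of forms makes $M_0=k[x]/(x_1^p,\ldots,x_n^p)$ a graded
$\Lambda$-module. Let $\Omega_p$ be the set of tuples which define a
reduced complete intersection $G$, and for which $M_0^{\nf}$ vanishes in
degrees less than $\theta$. Both conditions are open. The first can be
satisfied by Bertini's theorem, and the second is satisfied by general
diagonal forms, by Proposition~\ref{free}. So $\Omega_p$ is nonempty.

(1) Let $M_0$ be the module given by the initial forms of the $f_j$, and
let $\rho_j$ be the number of generators of degree $j$ of $M_0^{\fr}$.
The ring $M_0$ is Gorenstein with socle degree $2m$, so it is self-dual
as a $\Lambda$-module. Hence $\rho_j=\rho_{2j_0-j}$, and $M_0^{\nf}$
vanishes in degrees greater than $2m-\theta$. In degrees less than
$\theta$ we have $M_0=M_0^{\fr}$, so $\rho_j=\chi_j$ for $j<\theta$. The
interval $[\theta,2j_0-\theta]$ has length less than $2\delta$, and
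$M_0/\rr M_0$ is a quotient of $G$. Therefore
\begin{equation}\label{window}
\sum_{\theta\leq j\leq2j_0-\theta}\dim(M_0/\rr M_0)_j=O(p^{D-1}).
\end{equation}
Together with (\ref{chi}), this gives
\begin{equation}\label{rho}
\sum_j\rho_j=2\sum_{j<\theta}\chi_j+O(p^{D-1})
=2\Psi(r/2)\,p^D+O(p^{D-1}).
\end{equation}

Now let $T_j$ act on $M=S/\m^{[p]}$ as $f_j$. For the $\m$-adic
filtration, $M$ is a filtered $\Lambda$-module with associated graded
module $M_0$. Lifts of a homogeneous basis of $M_0^{\fr}$ generate a
free submodule $P$ of rank $\sum\rho_j$, and the associated graded
module of $M/P$ is $M_0^{\nf}$. Since $\Lambda$ is self-injective, $P$
is a direct summand. So, by (\ref{fedder}),
$$a_p(R)=\dim\nu M=\sum_j\rho_j+\dim\nu(M/P).$$
The element $\nu$ kills $\rr(M/P)$. It raises the filtration by
$(p-1)|d|$, so it also kills the elements of $M/P$ of filtration greater
than $2m-\theta-(p-1)|d|=2j_0-\theta$. As $M_0^{\nf}$ vanishes below
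$\theta$, it follows that $\dim\nu(M/P)$ is at most the left side of
(\ref{window}). Now (1) follows from (\ref{rho}) and Lemma~\ref{unif}.

(2) Let $f_j^\circ$ be the part of degree $d_j$ of $f_j$, and choose
$(g_j)\in\Omega_p(k)$. Over the algebraic closure of $k(t)$, the series
$f_j+t(g_j-f_j^\circ)$ define a ring $R'$ to which (1) applies. Ranks
can only drop at $t=0$. So (\ref{fedder}) gives $a_q(R)\leq a_q(R')$ for
all $q$, and hence $s(R)\leq s(R')$. This completes the proof.
\end{proof}

\begin{thm}\label{tB}
Let $n\geq3$. There is a constant $C$, depending only on $n$, such that
for every prime $p$ the ring $R$ defined by two general quadrics in $n$
variables in characteristic $p$ satisfies
$$|\eHK(R)-\eta_n|\leq C/p,$$
where $\eta_n$ is given by {\rm(\ref{eta})}.
\end{thm}

\begin{proof}
We may assume that $p\geq5$. By Lemma~\ref{unif} it is enough to show
that the generic value of $\ell(R/\m^{[p]})$ is
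$\eta_np^{n-2}+O(p^{n-3})$. Two general quadrics can be diagonalized
simultaneously. So we may compute this value with the quadrics
$\sum\mu_lx_l^2$ and $\sum\lambda_lx_l^2$, whose coefficients are
algebraically independent.

Put $u_l=x_l^2$, and sort the monomials of $S/\m^{[p]}$ by the parities
of their exponents. We get
$$S/\m^{[p]}\cong\bigoplus_\beta M(\beta),\qquad
\beta\in\Big\{\frac{p-3}2,\frac{p-1}2\Big\}^n.$$
In every summand, the weight $\alpha$ corresponds to the degree
$m+\alpha$ in $x$, where $m=n(p-1)/2$. Hence
$\sum_\beta\chi_\beta(\alpha)=\chi_{m+\alpha}$. Now we add the formula
of Corollary~\ref{gens} over all $\beta$. By (\ref{chi}), its first two
sums contribute
$$\Big(\Psi\Big(\frac n2-1\Big)+\Psi\Big(\frac n2-3\Big)\Big)p^{n-2}
+O(p^{n-3}).$$

It remains to estimate the third sum. Write $w(\alpha)=\dim
M(\beta)_\alpha$. If $\kappa\geq\max\beta_l$, the reflection
(Kac-Walton) formula for the fusion rules of ${\mathfrak{sl}}_2$
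\cite{W} states that
$$v_\kappa(\beta;\alpha)=\sum_{i\in\Z}
\Big(w\big(\alpha+2i(\kappa+2)\big)-w\big(\alpha+2+2i(\kappa+2)\big)\Big).$$
Take $\kappa=\alpha$, and pair the term $i$ with the term $-1-i$. Since
$w$ is an even function, we get
$$v_\alpha(\beta;\alpha)=\sum_{j\geq 1,\ j\ {\rm odd}}
\big(w(2-\alpha_j)-2w(-\alpha_j)+w(-2-\alpha_j)\big),$$
where $\alpha_j=j(\alpha+2)$. Define $\omega_i$ by
$$\sum_i\omega_it^i=(1-t^2)^2\left(\frac{1-t^p}{1-t}\right)^n
=(1-t^p)^nH(t).$$
Then, for $\alpha\geq(p-1)/2$,
$$\sum_\beta v_\alpha(\beta;\alpha)=
\sum_{j\geq1,\ j\ {\rm odd}}\omega_{m+2-j(\alpha+2)},$$
and only the terms with $j\leq n$ can be nonzero. For $\alpha<(p-3)/2$
there are no paths of level $\alpha$. The single value $\alpha=(p-3)/2$
counts generators of $S/\m^{[p]}$ in one degree, so it contributes
$O(p^{n-3})$.

As $\alpha$ runs from $(p-1)/2$ to $p-3$, the index $m+2-j(\alpha+2)$
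runs through an arithmetic progression of difference $j$, between
$(n/2-j)p+O(1)$ and $(n-j)p/2+O(1)$. The coefficients of $H(t)$ are
eventually given by a polynomial with leading term $4i^{n-3}/(n-3)!$.
Hence the sum of the $\omega_i$ over this progression is
$$\frac1j\left(\Phi\Big(\frac{n-j}2\Big)-\Phi\Big(\frac n2-j\Big)\right)
p^{n-2}+O(p^{n-3}).$$
Adding all the contributions gives (\ref{eta}), as required.
\end{proof}

\begin{cor}\label{cC}
Let $R=\C[x_1,\ldots,x_n]/(f_1,\ldots,f_c)$, where the $f_j$ are forms
of degrees $d_j$ whose coefficients are algebraically independent over
$\Q$. Let $A$ be the $\Z$-algebra generated by the coefficients. Let
$R_p$ be the reduction of $R$ over an algebraic closure of the fraction
field of $A/pA$, completed at the origin. Then
$$\lim_{p\to\infty}s(R_p)=2\Psi(r/2).$$
If $c=2$ and $d_1=d_2=2$, then also
$\lim_{p\to\infty}\eHK(R_p)=\eta_n$.
\end{cor}

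\begin{proof}
The generic point of ${\rm Spec}\,A/pA$ lies in the open sets of
Theorems~\ref{tA} and \ref{tB}.
\end{proof}

\begin{remark}
This is the notion of limit used in \cite{LP} and \cite{CR}. There one
takes the supremum of $s$, or the infimum of $\eHK$, over the closed
points of characteristic $p$, and by semicontinuity this is the generic
value. The notion in \cite{T} is stronger, since it allows all closed
points tending to the generic point of ${\rm Spec}\,A$. Our open sets
depend on $p$. So we do not obtain that stronger statement, nor the
existence of the limit for one given complete intersection with integer
coefficients. For such a ring we obtain the inequality
$\limsup s(R_p)\leq2\Psi(r/2)$.
\end{remark}

\begin{remark}
If $r=1$ or $r=2$, only the term $i=0$ of (\ref{psi}) contributes, and
the limit $F$-signature is
$$\frac{d_1\cdots d_c\;r^D}{2^{D-1}D!}.$$
For $r=1$ this is the upper bound which Pande \cite{P} proved for the
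anticanonical ring of a Fano variety. His proof uses the duality that
appears above as $\rho_j=\rho_{2j_0-j}$. So general complete
intersections of index one attain his bound in the limit. For cubic
surfaces the value is $1/8$, as found for the Fermat cubic in
\cite{CSTZ}.

For two quadrics the first values are as follows.
$$\begin{array}{c|cccc}
n & 3 & 4 & 5 & 6\\ \hline
\lim\eHK & 4 & 8/3 & 20/9 & 28/15\\
\lim s & 0 & 0 & 1/6 & 1/3
\end{array}$$
The value $8/3$ agrees with the Hilbert-Kunz multiplicity of an elliptic
normal quartic, computed by Fakhruddin and Trivedi \cite{FT}. The column
$n=5$ belongs to the general del Pezzo surface of degree four.
\end{remark}

\end{document}
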